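\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On the Optimality of Segregate-Pair Districting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partisan designer assigns voters to districts under aggregate and idiosyncratic uncertainty. We show that, when the aggregate shock is log-concave and the idiosyncratic shock is strictly so, the optimal plan is unique and segregate-pair: weak districts contain one type of voter, and strong districts contain two. The relative size of the shocks plays no role, and log-concavity of the aggregate shock cannot be weakened. We then ask which voters are segregated. Let the shocks be normal, and let $\gamma$ be the ratio of the idiosyncratic to the aggregate standard deviation. Segregating moderates is optimal for every electorate if and only if $\gamma\leq1$. Segregating opponents is optimal for every uniform electorate if and only if $\gamma\geq\sqrt{1+\sqrt3}$.
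\end{abstract}

\section{Introduction}

We study how a party that controls redistricting maximizes its expected share of seats. In the model of Kolotilin and Wolitzky (2026), a designer observes the partisan type of each voter and divides the electorate into districts of equal size. Votes then depend on the types, on an aggregate shock, and on idiosyncratic taste shocks. The leading candidate solution is \emph{segregate-pair} districting, where each weak district consists of a single type and each strong district of two types. Its optimality has been proved when idiosyncratic uncertainty is the larger of the two. When aggregate uncertainty is larger, the question has remained open. We settle it, and we determine when the segregated voters are moderates and when they are opponents.

\bigskip

The difficulty is that moderate voters swing more than extreme ones, so the strength of a district is not the mean of its types. This gives the designer a reason to pair supporters with extreme opponents even where the probability of winning is convex in strength, and where a linear model would prescribe segregation. The gain from such a pair depends on the opportunity cost of its members, and hence on the whole plan. One could then expect segregated and paired districts to alternate in a way that depends on the electorate.

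We avoid computing these costs by following a single voter. Take the low type of a paired district, and ask how much a segregated district of strength $x$ would be willing to pay for a few voters of this type. Under log-concavity, once this willingness to pay starts to increase in $x$, it never stops. At the voter's own type it is at most his shadow price, and at the strength of his actual district it exceeds that price. So every stronger segregated district would outbid his actual district, which cannot happen at an optimum.

Our main result builds on this comparison. For every electorate, the optimal plan is unique, it is segregate-pair, and its pairs are nested. The shocks need not be symmetric, share a shape, or be ranked in size. Conversely, if the aggregate shock is not log-concave, segregate-pair districting is suboptimal for some electorate and some strictly log-concave taste shock.

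We then turn to the identity of the segregated voters. For a class of shocks that includes the normal and the logistic, the designer segregates moderates as soon as aggregate uncertainty is at least as large as idiosyncratic uncertainty. With normal shocks and a nondecreasing density of types, she segregates opponents as soon as the ratio $\gamma$ of idiosyncratic to aggregate standard deviation reaches $\gamma^*=\sqrt{1+\sqrt3}\approx1.65$. Both thresholds are sharp. For any density that is bounded away from zero and infinity, we give an explicit value of $\gamma$ beyond which she segregates opponents.

\bigskip

Friedman and Holden (2008) show that matching the two ends of the electorate (``matching slices'') is optimal when idiosyncratic uncertainty is sufficiently small. Gul and Pesendorfer (2010) show that segregating opponents and pooling the other voters is optimal when vote shares are linear in types. The closest paper to ours is Kolotilin and Wolitzky (2026; working paper 2023). They prove that the optimal plan is unique and segregate-pair when the shocks have a common symmetric shape and the idiosyncratic one is larger. Their conclusions on the opposite case, and on the choice between moderates and opponents, rest on limit results and numerical solutions. Both thresholds come from their work: they show that $1<\gamma\leq\gamma^*$ is \emph{necessary} for a certain hybrid plan, ``Y-districting'', to be optimal, and they observe the three regimes numerically for a uniform electorate. Ruling out that plan does not identify the optimal one. We prove what is optimal on either side of the interval, and we construct an optimal hybrid plan at each of its interior points.

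\bigskip

Districting is a Bayesian persuasion problem in the sense of Kamenica and Gentzkow (2011), and we borrow several tools from that literature. Shadow prices exist by Dworczak and Kolotilin (2024). The pairwise and single-dipped structure in Lemma \ref{prices} is due to Kolotilin, Corrao and Wolitzky (2025) and Kolotilin and Wolitzky (2026). The former paper also solves an example with $\gamma=2$, and the identity behind it enters Lemma \ref{benchmark}. Our multipliers divide the sender's marginal utility by the curvature of the receiver's utility, and we study them with the receiver's marginal utility as the independent variable. Catonini and Stepanov (2022) use this ratio and this variable to compare a binary message with its disclosure.

\bigskip

Section \ref{model} describes the model. Section \ref{conditions} contains the general results, and Section \ref{cases} relates them to two familiar cases. Section \ref{normal} treats normal shocks. The proofs not given in the text are in the Appendix.

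\section{Model}\label{model}

There is a continuum of voters. Their types are distributed on $S=[\underline s,\overline s]$ according to $F$, which has a density $f>0$. A voter of type $s$ votes for the designer if $s$ exceeds the sum of an aggregate shock, with distribution $G$, and his own taste shock, with distribution $Q$. The densities $g$ and $q$ are positive and continuously differentiable on $\mathbb R$. Throughout, $q$ is strictly log-concave and $Q(0)=1/2$.

A \emph{district} is a distribution $P\in\Delta(S)$. When the aggregate shock is $r$, the designer's vote share in $P$ is $\int Q(s-r)\,dP(s)$. It is convenient to rescale $q$ so that $q(0)=1$, and to write $u(y)=\int_0^yq$. The designer then wins $P$ if and only if the shock is at most the \emph{strength} $r(P)$, defined by
\[
\int u(s-r(P))\,dP(s)=0 .
\]
A \emph{plan} is a distribution $H$ over districts with $\int P\,dH(P)=F$. The designer chooses a plan to maximize $\int G(r(P))\,dH(P)$.

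\bigskip

A district is \emph{segregated} if it contains one type, and \emph{paired} if it contains exactly two, a low one and a high one. A plan is \emph{segregate-pair} if, for some $r^b$ and up to a null set, the districts of strength at most $r^b$ are segregated and the others are paired. Its pairs are \emph{nested} if a stronger pair always has a weakly lower low type and a weakly higher high type.

A segregate-pair plan with nested pairs \emph{segregates moderates} if, up to a null set, the segregated voters are exactly those with types in an interval $(s^*,r^b)$. This is the continuum version of matching slices. It \emph{segregates opponents} if they are exactly those with types in an interval $(\underline s,s^*)$. Either interval may be empty.

\section{Conditions for optimality}\label{conditions}

\subsection{Main condition}

We first record what duality says about optimal districts. Nothing is assumed yet about the shape of $g$.

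\begin{lemma}\label{prices}
There is a continuous function $p$ on $S$ with $\int p\,dP\geq G(r(P))$ for every district $P$, and with the following properties. Call $P$ \emph{tight} if equality holds, and let $R$ be the set of strengths of tight districts.
\begin{enumerate}
\item[(i)] An optimal plan exists. A plan is optimal if and only if it is supported on tight districts.
\item[(ii)] $R$ is compact. Each $r\in R$ is the strength of exactly one tight district $P_r$, which is either segregated or paired and depends continuously on $r$.
\item[(iii)] Let $\lambda(r)=g(r)/\int q(s-r)\,dP_r(s)$. Then
\[
p(s)\geq\psi_r(s):=G(r)+\lambda(r)u(s-r)\quad\text{for all }s\in S,
\]
with equality at the types of $P_r$. Moreover, $\lambda(r)=g(r)$ if $P_r$ is segregated, and $\lambda(r)>g(r)$ if it is paired.
\item[(iv)] If $r<r'$, no type of $P_{r'}$ lies strictly between two types of $P_r$.
\end{enumerate}
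\end{lemma}

Note that $p\geq G$, with equality at $s$ exactly when the segregated district $\delta_s$ is tight. We write $R_p$ for the set of $r\in R$ such that $P_r$ is paired, and $s_1(r)<r<s_2(r)$ for its types.

Fix a type $s$. A segregated district of strength $x\geq s$ is willing to pay for this type
\[
W_s(x):=G(x)+g(x)u(s-x).
\]
By Lemma \ref{prices}(iii), $W_s(x)\leq p(s)$ whenever $\delta_x$ is tight. For $x>s$,
\begin{equation}\label{Wprime}
W_s'(x)=g(x)\,|u(s-x)|\left[j(x-s)-\frac{g'(x)}{g(x)}\right],
\qquad j(y):=\frac{1-q(-y)}{|u(-y)|}.
\end{equation}
The number $j(y)$ is the average of $q'/q$ over $[-y,0]$ with weight $q$. Since $q'/q$ is strictly decreasing, $j$ is strictly increasing. So, if $g$ is log-concave, the bracket in (\ref{Wprime}) is strictly increasing in $x$.

Now let $s=s_1(r)$ for some $r\in R_p$. Since $\lambda(r)>g(r)$ and $u(s-r)<0$,
\[
W_s(r)>\psi_r(s)=p(s)\geq G(s)=W_s(s).
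\]
Thus $W_s'$ is positive somewhere in $(s,r)$, and therefore on all of $[r,\infty)$. It follows that $W_s(x)>p(s)$ for every $x\geq r$. We have proved the following.

\begin{lemma}\label{outbid}
If $g$ is log-concave, every tight district that is stronger than a tight paired district is paired.
\end{lemma}

The lemma also prevents two pairs from lying side by side. The types inside the stronger pair would have to form smaller and smaller pairs, which would shrink to a tight segregated district. Once the pairs are nested, the supply of high types determines the mass of each of them. The Appendix makes both steps precise.

\begin{theorem}\label{main}
If $g$ is log-concave, there is a unique optimal plan. It is segregate-pair, and its pairs are nested.
\end{theorem}

The two terms in the bracket of (\ref{Wprime}) explain why the relative size of the shocks is irrelevant. The first measures the advantage of taking in an opponent who swings little, and it grows as he becomes more extreme relative to the district. The second measures the convexity of the probability of winning, which favors segregation, and it falls with strength. Each term thus tilts stronger districts towards pairing, and there is no need to compare their rates of change.

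\subsection{Necessity of the main condition}

If $g'/g$ increases somewhere, the comparison can be reversed by a taste shock whose density is locally close to log-linear. Such a shock is in general skewed.

\begin{theorem}\label{converse}
Suppose that $g$ is twice continuously differentiable and not log-concave. Then there are $S$, $F$ and $Q$ as in Section \ref{model} for which no segregate-pair plan is optimal.
\end{theorem}

\subsection{Condition for segregating moderates}

Theorem \ref{main} leaves two uses for a type below $r^b$: it can be segregated, or it can be the low type of a pair. For a district of strength $r$, moving the low type slightly below $r-y$ saves segregation value at the rate $g(r-y)$ and loses votes at the rate $q(-y)$. Consider the following condition:
\begin{equation}\label{moderates}
\text{For every }r,\quad y\mapsto\frac{g(r-y)}{q(-y)}\ \text{ is quasi-convex on }[0,\infty).
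\end{equation}
Under (\ref{moderates}), a pair that pays at least the segregation value for its low type would pay more than the segregation value for every lower type.

\begin{theorem}\label{smp}
If $g$ is log-concave and (\ref{moderates}) holds, the optimal plan segregates moderates.
\end{theorem}

\section{Two familiar cases}\label{cases}

\subsection{Linear vote shares}

If $u$ is linear, which is a limit case of our model, the strength of a district is its mean type. Segregating low types and pooling high types is then optimal for every electorate exactly when $G$ is S-shaped (Kolotilin, Mylovanov and Zapechelnyuk, 2022). Theorems \ref{main} and \ref{converse} are the nonlinear counterpart of this result. The pool becomes a family of nested pairs, and unimodality of $g$ must be strengthened to log-concavity if the conclusion is to hold for all taste shocks.

\subsection{Shocks with a common shape}

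Let $q$ be symmetric and $G(r)=Q(\gamma r)$, so that $\gamma>0$ is the ratio of the idiosyncratic to the aggregate standard deviation. Theorem \ref{main} applies for every $\gamma$, including the open case $\gamma<1$. In that case we can say more.

\begin{corollary}\label{scale}
If $\gamma\leq1$ and $-q'/q$ is log-concave on $(0,\infty)$, then for every $F$ the optimal plan segregates moderates.
\end{corollary}

The function $-q'(y)/q(y)$ equals $y$ for the normal distribution and $\tanh(y/2)$ for the logistic one, so both are covered. For these shocks, matching slices does not require idiosyncratic uncertainty to be small. It only has to be no larger than aggregate uncertainty.

\section{Application to normal shocks}\label{normal}

Let $q(y)=e^{-y^2/2}$ and $G(r)=Q(\gamma r)$. After an affine change of the objective, we may take $g(r)=q(\gamma r)$ and $G(r)=\int_0^rg$. Corollary \ref{scale} covers $\gamma\leq1$, so let $\gamma>1$.

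\subsection{When opponents are segregated}

Suppose that a district of strength $r>0$ could buy any lower type $s$ at the segregation value $G(s)$. It would choose the distance $y$ to its low type so as to maximize
\[
\Lambda_r(y):=\frac{G(r)-G(r-y)}{u(y)}.
\]
Let $a^*(r)$ be the maximizer, $\lambda^*(r)$ the maximum, and $-z(r):=r-a^*(r)$ the chosen type. Let $M(a,b)$ be the mean of $q(s-r)$ in the district with strength $r$ and types $r-a$ and $r+b$. For $\gamma<2$, there is a unique $b^*(r)$ with $M(a^*(r),b^*(r))=g(r)/\lambda^*(r)$. Put $w(r):=r+b^*(r)$. We call the district with strength $r$ and types $-z(r)$ and $w(r)$ the \emph{benchmark district}. The Appendix verifies that these objects are well defined.

A benchmark district needs $\theta=u(b^*)/u(a^*)$ low voters per high voter. With a uniform electorate, a family of such districts therefore uses the fraction $\theta w'/z'$ of each low type. Segregated voters can be interspersed with paired ones only if this fraction is at most one. The next lemma rules this out at every strength.

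\begin{lemma}\label{speed}
If $\gamma^*\leq\gamma<2$, then $\theta w'/z'>1$ for all $r>0$. If $1<\gamma<2$, then $\theta w'/z'\to(\gamma^2-1)^2/3$ as $r\to0$.
\end{lemma}

For $\gamma\geq2$ a direct count of voters suffices, and it tolerates a decreasing density.

\begin{theorem}\label{sop}
With normal shocks, the optimal plan segregates opponents in each of the following cases:
\begin{enumerate}
\item[(i)] $\gamma\geq\gamma^*$ and $f$ is nondecreasing;
\item[(ii)] $\gamma\geq2$ and $f(s)\leq\rho f(s')$ for all $s<s'$, where
\[
\rho=\kappa\max\left\{1,\frac\pi4(\kappa-1)\right\},\qquad\kappa=\frac{\gamma^2-1}3 .
\]
\end{enumerate}
\end{theorem}

For example, $\gamma=15$ gives $\rho>4000$. This covers every normal electorate truncated at four standard deviations, whatever its mean and variance.

\subsection{Sharpness of the thresholds}

The limit in Lemma \ref{speed} is below one when $\gamma<\gamma^*$. Benchmark districts are then feasible near zero, and they turn out to be optimal.

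\begin{theorem}\label{hybrid}
With normal shocks and $1<\gamma<\gamma^*$, there is a uniform $F$ with $\underline s<0<\overline s$ whose optimal plan divides every negative type between a segregated district and a paired one.
\end{theorem}

\begin{corollary}\label{phases}
Let the shocks be normal and $\gamma>0$. The optimal plan segregates moderates for every $F$ if and only if $\gamma\leq1$. It segregates opponents for every $F$ with a nondecreasing density if and only if $\gamma\geq\gamma^*$. Both statements remain true if $F$ ranges over uniform distributions only.
\end{corollary}

\section{Conclusion}

Segregate-pair districting owes its optimality to the log-concavity of the shocks. Their relative size decides which voters are segregated, and with normal shocks the exact thresholds are $\gamma=1$ and $\gamma=\sqrt{1+\sqrt3}$.

These thresholds are sharp over classes of electorates. For a given electorate and an intermediate $\gamma$, we know that the plan is unique and has nested pairs, but we have not identified its segregated voters. Another open direction is a designer who maximizes the probability of a majority, for whom the role of $g$ is played by an endogenous function.

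\section{Appendix}

\begin{proof}[Proof of Lemma \ref{prices}]
On $S-S$, the function $u$ is Lipschitz and $q$ is bounded away from zero. Hence $V(P)=G(r(P))$ is Lipschitz in the Kantorovich--Rubinstein distance. For Lipschitz $V$, Dworczak and Kolotilin (2024, Corollaries 1 and 2) prove the following. The maximum of $\int V\,dH$ over plans is attained. It equals the minimum, also attained, of $\int p\,dF$ over Lipschitz $p$ with $\int p\,dP\geq V(P)$ for all $P$. Given a minimizer $p$, a plan is optimal if and only if equality holds on its support. This gives $p$ and (i).

Let $P$ be tight, with strength $r$ and multiplier $\lambda=g(r)/\int q(s-r)\,dP$. Apply the inequality to $(1-\varepsilon)P+\varepsilon\delta_s$ and differentiate at $\varepsilon=0$. We get $p(s)\geq G(r)+\lambda u(s-r)$. The two sides have the same integral under $P$, so they agree on its support.

Write $q=I\circ u$. Then $I'\circ u=q'/q$, so $I$ is strictly concave. For $a,b>0$, the mean $M(a,b)$ of $q(s-r)$ in the district with strength $r$ and types $r-a$, $r+b$ is the height at $0$ of the chord of $I$ between $u(-a)$ and $u(b)$. So $M<1$, and $M$ is strictly decreasing in each argument.

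Suppose $P$ is not segregated, and let $K=\{s:p(s)=G(r)+\lambda u(s-r)\}$. A district of strength $r$ is tight if and only if it is supported in $K$. Since $K$ has points on both sides of $r$, every tight district of strength $r$ has multiplier $\lambda$. Hence $M(r-s_1,s_2-r)=g(r)/\lambda$ for all $s_1<r<s_2$ in $K$. So $K$ has exactly one point on each side of $r$, and $\lambda>g(r)$. Also $r\notin K$, because $\delta_r$ has multiplier $g(r)$. Thus strength is a continuous injection on the compact set of tight districts, and (ii) and (iii) follow.

For $r<r'$, the ratio $q(s-r')/q(s-r)$ is strictly increasing in $s$, so $\psi_{r'}-\psi_r$ is strictly quasi-convex. It is nonpositive at the types of $P_r$, hence negative between them. It is nonnegative at the types of $P_{r'}$. This proves (iv).
\end{proof}

From now on we view an optimal plan $H$ as a measure on $R$. It has no atoms, because $F$ has none. Since $f>0$, every open interval of types contains a type of some tight district.

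\begin{proof}[Proof of Theorem \ref{main}]
If $R_p$ is empty, all voters are segregated and we set $r^b=\overline s$. Otherwise let $r^b=\inf R_p$. By Lemma \ref{outbid}, all tight districts stronger than $r^b$ are paired.

Take $r<r'$ in $R_p$. Since $s_2(r')>s_1(r)$, Lemma \ref{prices}(iv) gives $s_2(r')\geq s_2(r)$. It also gives either $s_1(r')\leq s_1(r)$ or $s_1(r')\geq s_2(r)$. Suppose the latter. The tight districts supported in $[s_1(r'),\overline s]$ form a nonempty compact set; let $P_x$ be the weakest of them. It is paired, because $x>r$. Some tight district $P_{x'}$ has a type in $(s_1(x),s_2(x))$, and $x'<x$ by (iv). By the choice of $x$, the district $P_{x'}$ also has a type below $s_1(r')$. Then $s_1(x)$ lies strictly between the types of $P_{x'}$, contrary to (iv). So the pairs are nested.

It follows that all low types and all segregated types are at most $r^b$, while all high types exceed $r^b$. If $r^b$ belonged to $R_p$, no tight district would have a type in $(r^b,s_2(r^b))$. So $P_{r^b}$ is segregated, and $R_p=R\cap(r^b,\overline s]$.

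Let $\omega(r)>0$ be the share of the high type in $P_r$. For $r\in R_p$, the districts with strength in $(r^b,r]$ contain all voters with types in $(r^b,s_2(r))$, and none with types above $s_2(r)$. So every optimal plan satisfies
\[
\int_{(r^b,r]}\omega\,dH=F(s_2(r))-F(r^b)\quad\text{for all }r\in R_p .
\]
This determines $H$ on $R_p$. The remaining voters are segregated, so $H$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Pick $x_0$ with $(\log g)''(x_0)>0$. Let $\alpha=(\log g)'(x_0)$ and $\chi(s)=\log g(s)-\alpha s$. Choose $S$ with $x_0$ in its interior so that $\chi$ is strictly convex on $S$, $\chi(\underline s)<\chi(\overline s)$, and the length $L$ of $S$ satisfies $|\alpha|L\leq1/4$. Let
\[
q(y)=\exp\left(\alpha y-\varepsilon y^2/2-c_+(y-L)_+^2-c_-(-y-L)_+^2\right).
\]
For small $\varepsilon>0$, the integral of $q$ over each half-line exceeds $2L$ when $c_\pm=0$, and its limit as $c_\pm\to\infty$ is at most $e^{1/4}L<2L$. Choose $c_\pm$ so that both integrals equal $2L$. Then $q$ is admissible.

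For small $\varepsilon$ there is $r_0\in(\underline s,\overline s)$ with $\chi(\underline s)+\varepsilon L^2/2\leq\chi(r)$ for all $r\in[r_0,\overline s]$. For such $r$ and all $s\in[\underline s,r]$, convexity gives $\chi(s)+\varepsilon(s-r)^2/2\leq\chi(r)$, that is, $g(s)\leq g(r)q(s-r)$. Integrating, $W_s(r)\leq G(s)$. But $W_s(r)>G(s)$ when $s=s_1(r)$. So no tight district of strength at least $r_0$ is paired.

Choose $F$ with $r(F)>r_0$. Every plan then has a positive mass of districts stronger than $r_0$. Hence an optimal segregate-pair plan must segregate almost all voters. In that case every $\delta_x$ is tight, and $W_{\underline s}(x)\leq W_{\underline s}(\underline s)$ for all $x\in S$. This contradicts (\ref{Wprime}), because $j(0+)=\alpha>(\log g)'(\underline s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smp}]
We may assume that $R_p$ is nonempty. Fix $r\in R_p$. Let $h(y)=g(r-y)/q(-y)$ and $e(y)=\psi_r(r-y)-G(r-y)$, so that $e'(y)=q(-y)[h(y)-\lambda(r)]$. We have $e(0)=0$, $h(0)<\lambda(r)$ and $e(r-s_1(r))\geq0$. So $h(y_0)>\lambda(r)$ for some $y_0\in(0,r-s_1(r))$. By (\ref{moderates}), $h>\lambda(r)$ on $[y_0,\infty)$. Therefore $p\geq\psi_r>G$ below $s_1(r)$.

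Thus no type below $s^*=\sup_{R_p}s_1$ is segregated. The types in $(s^*,r^b)$ belong to no pair, and the types above $r^b$ are paired.
\end{proof}

\begin{proof}[Proof of Corollary \ref{scale}]
Let $\sigma=-q'/q$, which is odd and increasing. The logarithmic derivative of the ratio in (\ref{moderates}) is $\sigma(y)-\gamma\sigma(\gamma(y-r))$. Suppose it is negative at $y_1>0$, and let $0<y<y_1$. Then $\gamma(y_1-r)>y_1$, and hence $\gamma(y-r)>y$. So the interval $[\gamma(y-r),\gamma(y_1-r)]$ starts to the right of $y$ and is no longer than $[y,y_1]$. Since $\log\sigma$ is increasing and concave,
\[
\frac{\sigma(y)}{\sigma(\gamma(y-r))}\leq\frac{\sigma(y_1)}{\sigma(\gamma(y_1-r))}<\gamma .
\]
The derivative is therefore negative at $y$ as well. This proves (\ref{moderates}), and Theorem \ref{smp} applies.
\end{proof}

\bigskip

In the rest of the Appendix the shocks are normal. Until the last proof, $k:=\gamma^2-1>0$. We need two auxiliary lemmas.

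\begin{lemma}\label{benchmark}
If $r\leq0$, then $\Lambda_r<g(r)$. If $r>0$, then $\Lambda_r$ strictly increases up to a point $a=a^*(r)$ and strictly decreases afterwards. The functions $a^*$ and $\lambda^*$ are smooth, with $a^*\to0$ and $\lambda^*\to1$ as $r\to0$. Put $\ell=(\log\lambda^*)'$, $d=k-\gamma^2r/a$ and $\mu=k-2d$. Then $d>0$, $\mu>0$, and:
\begin{enumerate}
\item[(i)] $\lambda^*q(a)=g(z)$ and $g(r)/\lambda^*=e^{-\mu a^2/2}=q(a)+\ell u(a)$;
\item[(ii)] $z'=(a-\ell)/(ad)>0$, and $z$ maps $(0,\infty)$ onto itself;
\item[(iii)] if $\gamma\geq2$, then $\mu\geq k/3$;
\item[(iv)] if $\gamma<2$, then $(\gamma-1)^2\leq\mu\leq k/3$, and $\mu\to k/3$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$\Lambda_r(y)$ is the average over $[0,y]$, with weight $q$, of
\[
h(y)=g(r-y)/q(y)=g(r)\exp(\gamma^2ry-ky^2/2).
\]
For $r\leq0$, $h$ is strictly decreasing, which gives the first claim. In general $\Lambda_r'(y)$ has the sign of $u(y)[h(y)-\Lambda_r(y)]=\int_0^yuh'$. For $r>0$, this expression rises until $y=\gamma^2r/k$ and then falls to a negative limit. So it has a unique positive zero $a$, which is simple and exceeds $\gamma^2r/k$. Hence $a^*$ is smooth, $d>0$ and $z>r/k$. For fixed $y$ the integral is negative when $r$ is small, so $a^*\to0$ and $\lambda^*\to1$.

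We have $\lambda^*=h(a)>h(0)=g(r)$. This gives $\mu>0$ and the first two equalities in (i). The third is the envelope theorem for $\lambda^*(r)=\max_z\,[G(r)+G(z)]/u(r+z)$. It implies $\ell<(1-q(a))/u(a)<a$. Differentiating $\log\lambda^*=(a^2-\gamma^2z^2)/2$ and using $\gamma^2z-a=ad$, we obtain (ii).

The equation $\Lambda_r(a)=h(a)$ can be written as
\[
\Psi(d,k):=\int_0^aq(a-y)\left[e^{day-ky^2/2}-1\right]dy=0 .
\]
For fixed $a$, $\Psi$ is strictly increasing in $d$. The function $k\mapsto\Psi(k/3,k)$ is convex and vanishes at $0$. It also vanishes at $3$, because $q(a-y)e^{ay-3y^2/2}=q(2y-a)$. So $d\geq k/3$ if $k\leq3$, and $d\leq k/3$ if $k\geq3$. This gives (iii) and the upper bound in (iv). Since $d\in(0,k/2)$ and $\Psi=a^3(d/2-k/6)+O(a^5)$, we get $\mu\to k/3$.

Finally, let $\gamma<2$. Concavity of $u$ gives $\lambda^*\geq\Lambda_r(2r)=2u(\gamma r)/(\gamma u(2r))\geq1$. By (i), $\gamma z\leq a$. So $d\leq\gamma-1$ and $\mu\geq(\gamma-1)^2$.
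\end{proof}

\begin{lemma}\label{chord}
For $a,b>0$, let
\[
\ell=\frac{q(b)-q(a)}{u(a)+u(b)},\qquad\theta=\frac{u(b)}{u(a)},\qquad\nu=\frac{q(b)}{\theta q(a)} .
\]
Then $M(a,b)\geq e^{-ab/2}$, and
\begin{equation}\label{dM}
-\partial_a\log M=\frac{a-\ell}{1+\nu},\qquad-\partial_b\log M=\frac{\nu(b+\ell)}{1+\nu}.
\end{equation}
If $b<a$, put $\beta=b/a$, $m=(1+\beta)/2$ and $\overline v=(1-\beta)/(1+\beta)$, and define $v$ and $\mu$ by $a-\ell=am(1+v)$ and $M=e^{-\mu a^2/2}$. Then $b+\ell=am(1-v)$, and
\[
0<v<\overline v,\quad\theta\geq\beta(1+2v),\quad\beta\nu>1,\quad\beta^2<\mu\leq\beta,\quad\nu\geq\theta\left(\frac{1-\mu}{\mu-\beta^2}\right)^2 .
\]
\end{lemma}

\begin{proof}
Since $\ell$ is the slope of the chord that defines $M$,
\begin{equation}\label{ends}
M-\ell u(a)=q(a),\qquad M+\ell u(b)=q(b).
\end{equation}
Differentiating both equations and eliminating the derivative of $\ell$ gives (\ref{dM}).

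Let $b<a$. Then $\ell>0$, so $v<\overline v$ and $\mu>\beta^2$. Define
\[
C_1=\int_b^au-\frac{(a-b)(u(a)+u(b))}2,\qquad C_2=au(b)-bu(a).
\]
Integrating $q(b)-q(a)=\int_b^ayq(y)\,dy$ by parts gives $amv\,(u(a)+u(b))=C_1+C_2$. Since $-u''(y)=yq(y)$, we have $C_i=\int_0^aK_i(y)\,yq(y)\,dy$ with
\[
K_1(y)=(y-b)_+(a-y)/2,\qquad K_2(y)=\min\{(a-b)y,\,b(a-y)\}.
\]
In particular, $v>0$ and $\theta>\beta$. The ratio $K_1/K_2$ is nondecreasing and $q$ is decreasing. By Chebyshev's integral inequality, $C_1/C_2$ is at most its value with $q$ replaced by $1$, which is $(a-b)^2/(4ab)=m^2/\beta-1$. Hence $mv(1+\theta)\leq m^2(\theta-\beta)/\beta$. As $1+\theta>2m$, we get $\theta\geq\beta(1+2v)$.

The function $e^{y^2/4}u(y)/y=\int_0^1e^{y^2(1-2t^2)/4}dt$ is convex in $y^2$ with a positive slope at $0$, so it is increasing. Therefore $\theta^2\leq\beta^2q(b)/q(a)=\beta^2\theta\nu$, which yields $\beta\nu\geq1+2v$. Then $(1+\nu)b/2\geq a(m+v)\geq a-\ell$, so $-\partial_a\log M\leq b/2$. Integrating from $M(b,b)=e^{-b^2/2}$ gives $M\geq e^{-ab/2}$, that is, $\mu\leq\beta$. By symmetry of $M$, this bound on $M$ also holds for $b\geq a$.

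Let $\eta_1=(1-\mu)a^2/2$ and $\eta_2=(\mu-\beta^2)a^2/2$, so that $\eta_1/\eta_2\geq1/\beta>1$. By (\ref{ends}) and $e^{\eta_1+\eta_2}=\theta\nu$,
\[
\nu=\frac{e^{\eta_1}-1}{1-e^{-\eta_2}}=\sqrt{\theta\nu}\;\frac{\sinh(\eta_1/2)}{\sinh(\eta_2/2)}\geq\sqrt{\theta\nu}\;\frac{\eta_1}{\eta_2}.
\]
Squaring gives the last inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{speed}]
Let $1<\gamma<2$ and $a=a^*(r)$. By Lemma \ref{benchmark}, $g(r)/\lambda^*$ lies strictly between $q(a)=M(a,a)$ and $1=M(a,0+)$. So $b=b^*(r)$ exists, is unique, lies in $(0,a)$, and is smooth by (\ref{dM}). By (\ref{ends}), the symbols $\ell$ and $\mu$ have the same values in Lemmas \ref{benchmark} and \ref{chord}. Differentiating $M(a,b)=g(r)/\lambda^*$ gives
\begin{equation}\label{curve}
(1+\nu)(\gamma^2r+\ell)=(a-\ell)(1+z')+\nu(b+\ell)(w'-1).
\end{equation}
Substitute $\gamma^2r=a(k-d)$ and $z'=m(1+v)/d$, and write $\Pi=d(k-d+1)$. We obtain
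\[
\frac{\theta w'}{z'}=1+\frac{\theta\,\Sigma}{\nu m^2(1-v^2)},
\]
where
\[
\Sigma=\nu\left[\Pi-2dmv-\frac{m^2(1-v^2)}\theta\right]+\Pi-2dm(1+v)-m^2(1+v)^2 .
\]

As $r\to0$ we have $1-M\sim ab/2$, because $I''(0)=-1$. So $d$, $\beta$ and $\theta$ tend to $k/3$, while $\nu\to3/k$ and $v\to0$. Then $\Sigma/m^2\to3-9/k^2$, and $\theta w'/z'\to k^2/3$. This is the second claim.

Now let $\gamma\geq\gamma^*$, that is, $k\geq\sqrt3$. We must show that $\Sigma>0$. Note that $\beta\geq\mu\geq(\gamma^*-1)^2>2/5$. Put $\beta_0=1/\sqrt3$.

\medskip
\emph{Step 1: reduction to two endpoints.} With the other variables fixed, $\Sigma$ increases in $k$. It also increases in $d$ for $d\leq k/2$, since
\[
\partial_d\Sigma=(1+\nu)(k-2d+2\ell/a)+\beta\nu-1>0 .
\]
So we may lower first $d$ and then $k$. We replace them as follows, and we also choose a number $N\leq(1-\mu)/(\mu-\beta^2)$:
\[
\begin{array}{llll}
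\text{if }\beta\geq\beta_0:&d=D:=\max\{\beta_0,\mu\},&k=3D,&N=(1-D)/(D-\beta^2);\\[2pt]
\text{if }\beta<\beta_0:&d=(\sqrt3-\beta)/2,&k=\sqrt3,&N=1/\beta .
\end{array}
\]
The first line is allowed because the original values satisfy $d\geq k/3\geq D$. The second is allowed because they satisfy $d=(k-\mu)/2$ and $\mu\leq\beta$. With the new values, define
\begin{align*}
T(v)&=\beta(1+2v)(\Pi-2dmv)-m^2(1-v^2),\\
Z(v)&=N^2T(v)+\Pi-2dm(1+v)-m^2(1+v)^2 .
\end{align*}
We have $\Pi>2dmv$, because $2mv<1$. So, by Lemma \ref{chord}, $\Sigma\geq Z(v)$ whenever $T(v)\geq0$. The coefficient of $v^2$ in $T$ is $m(m-4\beta d)$, which is negative because $\beta>2/5$ and $d\geq\beta_0$. Hence $T$ and $Z$ are concave in $v$. As $0<v<\overline v$, it suffices to prove
\[
T(0)\geq0,\qquad T(\overline v)\geq0,\qquad Z(0)\geq0,\qquad Z(\overline v)>0 .
\]
Here $T(0)=\beta\Pi-m^2$, $T(\overline v)=\beta E$ and $Z(\overline v)=N^2\beta E+\Pi-2d-1$, where
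\[
E=\frac{(3-\beta)\,d\,(k-d+\beta)}{1+\beta}-1 .
\]

\emph{Step 2: the case $\beta\geq\beta_0$.} Fix $D\in[\beta_0,1)$ and let $\beta$ vary in $[D,\sqrt D)$, an interval that contains its actual value. Here $\Pi=D(2D+1)\geq2/3+\beta_0$. Since $m^2/\beta$ is decreasing, $m^2/\beta\leq1/2+\beta_0$, and so $T(0)\geq\beta/6$. Also $\partial_\beta T(0)=\Pi-m>0$, $N\geq1/\beta$, and
\[
\partial_\beta\log N^2=\frac{4\beta}{D-\beta^2}\geq\frac4{1-\beta}>9 .
\]
Therefore
\[
\partial_\beta Z(0)\geq\frac2{3\beta(1-\beta)}-D-m\geq\frac83-2>0 .
\]
At $\beta=D$, we have $Z(0)=m^2(3-D^{-2})\geq0$. So $Z(0)\geq0$.

Next, $\partial_\beta E=-D[1+4(2D-1)/(1+\beta)^2]$, which lies in $[-2,0)$ for $\beta\in[D,1]$. So $E$ is at least its value at $\beta=1$, namely $\Pi-1>0.24$. Thus $T(\overline v)>0$ and $\partial_\beta\log E>-9$, so that $Z(\overline v)$ increases in $\beta$. At $\beta=D$,
\[
Z(\overline v)=\frac{3D(3-D)}{1+D}-\frac1D+(2D^2-D-1).
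\]
Each of the three terms increases on $[\beta_0,1]$. At $D=\beta_0$ their sum is $(11\sqrt3-19)/3>0$.

\medskip
\emph{Step 3: the case $2/5<\beta<\beta_0$.} Here $\Pi=(3-\beta^2)/4+d>1.24$ and $m^2/\beta<1.23$, so $T(0)>0$. Expanding,
\[
4\beta^2Z(0)=(1+\beta)\big(1-\sqrt3\,\beta\big)\big((2+\sqrt3)\beta-1\big)>0 .
\]
With $k=\sqrt3$ and $N=1/\beta$, both $E$ and $Z(\overline v)=E/\beta+d(k-d-1)-1$ increase in $d$ for $d\leq k/2$, because $\partial_dE>\beta$. So we may lower $d$ to $\beta_0$. By the formula for $\partial_\beta E$ in Step 2, $E$ is then decreasing in $\beta$. Hence $E$ and $Z(\overline v)$ exceed their values at $\beta=d=\beta_0$, which are positive by Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sop}]
Since $\rho\geq1$, part (ii) contains part (i) when $\gamma\geq2$. Suppose that the optimal plan does not segregate opponents. Then $R_p$ is nonempty, and there is a type $t$ with
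\[
s_1(\max R)<t<r^b\quad\text{and}\quad p(t)=G(t).
\]

\emph{Step 1: locating $t$.} Every tight segregated type $s<r^b$ is negative. Indeed, $G(r^b)=p(r^b)\geq G(s)+g(s)u(r^b-s)$, whereas $g(s+y)<g(s)q(y)$ for $s\geq0$ and $y>0$. So $t=-z(x)$ for a unique $x>0$.

For $r\in R_p$, the inequalities $\psi_r(t)\leq G(t)$ and $\psi_r(s_1(r))\geq G(s_1(r))$ read
\begin{equation}\label{chain}
\Lambda_r(r-t)\leq\lambda(r)\leq\Lambda_r(r-s_1(r)).
\end{equation}
Since $\lambda(r)>g(r)$, Lemma \ref{benchmark} gives $r>0$ and $\lambda(r)\leq\lambda^*(r)$. As $\Lambda_r$ has its single peak at $r+z(r)$,
\[
s_1(r)<t\ \Rightarrow\ r>x,\qquad s_1(r)>t\ \Rightarrow\ r<x .
\]
Moreover, $r^b<x$. This is clear if some low type exceeds $t$. Otherwise the types in $(t,r^b)$ are segregated, and so $r^b\leq0$.

Let $r_+=\inf\{r\in R_p:s_1(r)<t\}$. Then $r_+\geq x$ and $r_+\in R_p$. By Lemma \ref{prices}(ii), $s_1$ and $s_2$ are continuous on $R_p$, so $s_1(r_+)\leq t$.

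\medskip
\emph{Step 2: part (ii).} Write $r=r_+$, $a=r-s_1(r)$ and $b=s_2(r)-r$. No low type lies strictly between $s_1(r)$ and $t$, so $p=G$ on $[s_1(r),t]$. Hence $\lambda(r)=\Lambda_r(a)\geq\Lambda_r(y)$ for $y\in[r-t,a]$. If $s_1(r)<t$, this implies $a\leq a^*(r)$. If $s_1(r)=t$, the same follows from $r\geq x$. So $a=a^*(r')$ for some $r'\in(0,r]$. The formula for $h$ in the proof of Lemma \ref{benchmark} shows that $\Lambda_r(a)/g(r)$ increases in $r$. By Lemma \ref{benchmark}(iii),
\[
M(a,b)=\frac{g(r)}{\Lambda_r(a)}\leq\frac{g(r')}{\lambda^*(r')}\leq e^{-\kappa a^2/2}.
\]
Lemma \ref{chord} now gives $b\geq\kappa a$. With $U(y)=\int_0^yu$, convexity gives $U(b)\geq\kappa U(a)$. Furthermore,
\[
\frac{(\kappa-1)a^2}2\leq\frac{q(a)}M-1=\frac{u(a)(q(a)-q(b))}{u(b)q(a)+u(a)q(b)}\leq\frac{a(1-q(b))}{u(b)}\leq\frac2\pi\,a\,u(b).
\]
The last step compares the Gaussian integrals over the square $[0,b]^2$ and over the quarter disc inside it. Since $U(b)\geq bu(b)/2$ and $U(a)\leq a^2/2$, we get $U(b)\geq\frac\pi4\kappa(\kappa-1)U(a)$. Altogether, $U(b)\geq\rho U(a)$.

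By nestedness, the districts with strength in $[s_1(r),r)$ contain, up to a null set, exactly the voters with types in $[s_1(r),s_2(r)]$. All of them are weaker than $r$, so
\[
\int_{s_1(r)}^{s_2(r)}u(s-r)f(s)\,ds<0 .
\]
By the assumption on $f$, this implies $U(b)<\rho U(a)$, a contradiction.

\medskip
\emph{Step 3: for $\gamma^*\leq\gamma<2$, $P_x$ is the benchmark district.} Set $s_1(r^b)=s_2(r^b)=r^b$, and let $r_-=\sup\{r\in R:r\geq r^b,\ s_1(r)>t\}$. Then $r_-\leq x\leq r_+$. The districts with strength in $(r_-,r_+)$ all contain the type $t$, so they have mass zero. Hence $s_2(r_-)=s_2(r_+)=:s$. In particular, $r_-\in R_p$.

Let $J(r)=G(r)+\lambda^*(r)u(s-r)$ for $r\in(0,s)$. Since $\lambda\leq\lambda^*$, we have $p(s)\leq J(r_-)$ and $p(s)\leq J(r_+)$. On the other hand, $p(t)=G(x)+\lambda^*(x)u(t-x)$. The inequality $\int p\,dP\geq G(x)$ for the district with strength $x$ and types $t$, $s$ therefore gives $p(s)\geq J(x)$. With $M$ and $\ell$ taken from the benchmark district of strength $r$,
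\[
J'(r)=\lambda^*(r)\,[M+\ell u(s-r)-q(s-r)].
\]
By (\ref{ends}) and the strict concavity of $I$, this has the sign of $s-w(r)$. By Lemma \ref{speed}, $w$ is strictly increasing, so $J$ is strictly quasi-concave. Since $J(x)\leq\min\{J(r_-),J(r_+)\}$, the point $x$ equals $r_-$ or $r_+$.

Thus $x\in R_p$. Now (\ref{chain}) gives $\lambda(x)=\lambda^*(x)$ and $s_1(x)=t$, and hence $s=s_2(x)=w(x)$. So $x$ is the unique maximizer of $J$, and $r_-=r_+=x$. Consequently $R_p$ accumulates at $x$ from the right, and $s_1(r)<t$ for all $r\in R_p$ above $x$.

\medskip
\emph{Step 4: the contradiction for $\gamma^*\leq\gamma<2$.} Evaluate $a,b,d,\ell,\theta,\nu,z',w'$ at $x$. Let $r\downarrow x$ in $R_p$, and put
\[
\Delta_0=r-x,\qquad\Delta_1=t-s_1(r),\qquad\Delta_2=s_2(r)-s_2(x).
\]
All three tend to zero. At both $t$ and $s_1(r)$, the difference $\psi_r-\psi_x$ has the form
\[
[g(x)-\lambda(x)q(a)+o(1)]\,\Delta_0-[u(a)+o(1)]\,[\lambda(r)-\lambda(x)].
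\]
It is nonpositive at the first point and nonnegative at the second. Hence $\log\lambda(r)-\log\lambda(x)=(\ell+o(1))\Delta_0$. Expand the identity $M(a+\Delta_0+\Delta_1,\,b-\Delta_0+\Delta_2)=g(r)/\lambda(r)$ by (\ref{dM}), and subtract $\Delta_0$ times (\ref{curve}):
\[
(a-\ell)(\Delta_1-z'\Delta_0)+\nu(b+\ell)(\Delta_2-w'\Delta_0)=o(\Delta_0+\Delta_1+\Delta_2).
\]

The districts with strength in $(x,r]$ contain all voters with types in $(s_2(x),s_2(r))$. They use $\theta+o(1)$ low voters per high voter, all with types in $[s_1(r),t]$. Since $f$ is nondecreasing, $\Delta_2\leq(1/\theta+o(1))\Delta_1$. Together with the last display and $w'>z'/\theta$, this gives $\liminf\Delta_1/\Delta_0>z'$. By Lemma \ref{benchmark}(i) and (ii),
\[
\log\frac{\psi_r'(s_1(r))}{g(s_1(r))}=ad\,(\Delta_1-z'\Delta_0)+o(\Delta_0+\Delta_1).
\]
So there is $r_1\in R_p$ above $x$ such that $\psi_r'(s_1(r))>g(s_1(r))$ for all $r\in R_p\cap(x,r_1]$.

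Recall that $p\geq\psi_r$, with equality at $s_1(r)$. Hence, immediately to the right of each low type in $[s_1(r_1),t)$, the function $p-G$ is strictly larger than at that type. Its maximum over $[s_1(r_1),t]$ is therefore positive, and it is not attained at any of these low types. But $p-G$ vanishes at $t$. It also vanishes at all remaining points of the interval, since they form an open set of types that belong to no pair. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hybrid}]
By Lemma \ref{speed}, $0<\theta w'/z'<1$ on some interval $(0,r_1]$. Choose $\overline r>0$ with $w(\overline r)\leq r_1$, and let $F$ be uniform on $S=[-z(\overline r),w(\overline r)]$. For each $r\in(0,\overline r]$, form benchmark districts from all voters of type $w(r)$ and the fraction $\theta w'/z'$ of the voters of type $-z(r)$. Segregate everybody else.

To verify optimality, define $\widehat p(s)=G(s)$ for $s\leq0$ and $\widehat p(w(r))=G(r)+\lambda^*(r)u(b^*(r))$. Extend $\lambda^*$ continuously by $\lambda^*(x)=g(x)$ for $x\leq0$, and let $\phi_x(s)=G(x)+\lambda^*(x)u(s-x)$. We claim that $\phi_x(s)\leq\widehat p(s)$ for all $x,s\in S$.

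If $0<x<s$, then $\partial_x\phi_x(s)$ has the sign of $s-w(x)$, as computed for $J$ above. So the maximum over such $x$ is $\widehat p(s)$. Taking limits, $\phi_0(s)\leq\widehat p(s)$ and $G(s)\leq\widehat p(s)$ for $s>0$. If $x\leq\min\{s,0\}$, then
\[
\partial_x\phi_x(s)=g(x)\,[1-q(s-x)-\gamma^2x\,u(s-x)]\geq0,
\]
so $\phi_x(s)\leq\phi_{\min\{s,0\}}(s)\leq\widehat p(s)$. If $x\geq s$, then $\lambda^*(x)\geq\Lambda_x$ gives $\phi_x(s)\leq G(s)\leq\widehat p(s)$. This proves the claim.

Hence $G(r(P))=\int\phi_{r(P)}\,dP\leq\int\widehat p\,dP$ for every district, with equality for the districts of our plan. The plan is therefore optimal, and it is the only optimal plan by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{phases}]
Sufficiency follows from Corollary \ref{scale} and Theorem \ref{sop}. For $1<\gamma<\gamma^*$, Theorem \ref{hybrid} gives a uniform electorate for which neither form is optimal.

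For the other values of $\gamma$, let $F$ be uniform on $[-L,1]$, with $L$ so large that $r(F)<-1/\gamma^2$. The proof of Lemma \ref{outbid} shows that every $r\in R_p$ satisfies $-\gamma^2r<j(r-s_1(r))<1$. So a positive mass of voters is segregated. A positive mass is also paired, because $W_0$ is strictly increasing by (\ref{Wprime}), which rules out $p=G$. In such a plan the lowest types are paired if it segregates moderates, and segregated if it segregates opponents. So the plan cannot have both forms. It has the first when $\gamma\leq1$ and the second when $\gamma\geq\gamma^*$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CS} Catonini, E., and S. Stepanov (2022). On the optimality of full disclosure. arXiv preprint.

\bibitem{DK} Dworczak, P., and A. Kolotilin (2024). The persuasion duality. \emph{Theoretical Economics} 19. arXiv:1910.11392.

\bibitem{FH} Friedman, J. N., and R. T. Holden (2008). Optimal gerrymandering: Sometimes pack, but never crack. \emph{American Economic Review} 98, 113--144.

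\bibitem{GP} Gul, F., and W. Pesendorfer (2010). Strategic redistricting. \emph{American Economic Review} 100, 1616--1641.

\bibitem{KG} Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.

\bibitem{KCW} Kolotilin, A., R. Corrao, and A. Wolitzky (2025). Persuasion and matching: Optimal productive transport. \emph{Journal of Political Economy} 133. arXiv:2311.02889.

\bibitem{KMZ} Kolotilin, A., T. Mylovanov, and A. Zapechelnyuk (2022). Censorship as optimal persuasion. \emph{Theoretical Economics} 17, 561--585.

\bibitem{KW} Kolotilin, A., and A. Wolitzky (2026). The economics of partisan gerrymandering. \emph{Econometrica} 94, 71--103. Working paper (2023): arXiv:2304.09381.

\end{thebibliography}

\end{document}
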